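\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\D}{\mathcal D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Gravitational Instability of a Completely Radiating Vaidya Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study gravitational waves falling on a Vaidya source that radiates all of its mass at constant luminosity $\mu<1/16$. The linearized Einstein--null dust equations are solved as an initial value problem in both parities. For $\mu>(5\sqrt{13}-17)/24\approx0.0428$ the spacetime is proved unstable: smooth, compactly supported data produce unbounded Bondi news, and a curvature perturbation that is unbounded relative to the background. The radiative curvature at null infinity already diverges for $\mu>3/100$, and the radiated energy diverges for $\mu>4/75$. All three thresholds are sharp for large multipoles. For $\mu\le1/64$ every multipole decays relative to the background at fixed $r/m$.
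\end{abstract}

\section{INTRODUCTION.}

The perturbation theory of Regge and Wheeler \cite{RW} and Teukolsky \cite{T} concerns black holes of fixed mass. Mbonye and Mallett \cite{MM} carried Teukolsky's method over to the radiating Vaidya metric. They separated the equations for Hiscock's linear mass function \cite{H}, obtained series solutions at large radius, and concluded that gravitational fields are attenuated at a rate set by the luminosity. They fixed the separation constants by fall-off conditions and did not pose an initial value problem.

Nolan and Waters \cite{NW,N} later treated the time reverse of this spacetime, a collapse to a naked singularity, and found that perturbations stay finite at its Cauchy horizon. Backscattered radiation near zero mass was considered in \cite{WL}. Numerical work on test fields found ringing near the end of evaporation and reported stability \cite{O,NO}. The odd-parity equation for a general mass function is given in \cite{RPC}.

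The closest work is that of Capuano, Santoni and Barausse \cite{CSB}, continued in \cite{C26}. They computed scalar, electromagnetic and odd-parity gravitational quasinormal frequencies for a linear mass function, and discussed the eikonal and nearly extremal limits. They observed that the changing mass can overcome the damping of a mode. Numerically, they found a scalar instability for luminosities above $0.0436$. For gravitational perturbations they report an instability under accretion and none under radiation. We return to this difference in section 8.

Here we determine what happens to an incoming gravitational wave as the mass $m=-\mu u$ goes to zero. For large multipoles of either parity, its size relative to the background scales as $|u|^{\gamma-1}$, where $\gamma$ approaches
\begin{equation}
\gamma_*(\mu)=\frac1{1-\sigma}\sqrt{\frac{\sigma(2\sigma-1)}3},\qquad \sigma=\sqrt{1-12\mu}. \label{gam}
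\end{equation}
We prove both the upper and the lower bound, in the strong field region and at null infinity. Since $\gamma_*$ falls below $1$ before $\mu$ reaches $1/16$, a sufficiently luminous source amplifies gravitational waves without bound. We also prove that all multipoles decay when $\mu\le1/64$.

Section 2 describes the background. Sections 3 and 4 reduce the field equations to one wave equation and express the observables through its solution. In section 5 we separate variables, and in section 6 we construct modes and prove decay estimates. These are combined into the main theorem in section 7. Section 8 concludes.

\section{THE VAIDYA SPACETIME.}

\subsection{The Metric}

With $G=c=1$, the metric and its Einstein tensor are
\[
ds^2=-f\,du^2-2\,du\,dr+r^2\Omega_{AB}dx^Adx^B,\qquad f=1-\frac{2m(u)}r,\qquad G_{uu}=-\frac{2\dot m}{r^2}.
\]
We take $m=-\mu u$ on a final interval $u_0\le u<0$, with $0<\mu<1/16$. The earlier history of the source plays no part. Put
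\[
\tau=\frac1{2\mu}\ln\frac{u_0}u,\qquad y=\frac{2m}r .
\]
Ingoing radial light rays obey $dy/d\tau=V/2$, where
\[
V=y^2(1-y)-4\mu y=y(y-y_-)(y_+-y),\qquad y_\pm=\tfrac12(1\pm\Delta),\quad \Delta=\sqrt{1-16\mu}.
\]
We work in the region $0\le y<y_+$ outside the past horizon $y=y_+$. Null infinity is $y=0$. The constants $\kappa_\pm=\frac12|V'(y_\pm)|=\frac12\Delta y_\pm$ satisfy
\begin{equation}
\frac1{\kappa_-}=\frac1{\kappa_+}+\frac1{2\mu}. \label{kap}
\end{equation}

\subsection{The photon sphere}

The maximum of $V$ on $(y_-,y_+)$ is the photon sphere \cite{O}. Its position, height and Lyapunov exponent are
\[
y_0=\frac{1+\sigma}3,\qquad V_0=\frac{(1+\sigma)^2(2\sigma-1)}{27},\qquad\lambda=\sqrt{\sigma V_0},
\]
and $V_0-V=(y-y_0)^2(y-y_0+\sigma)$. The number (\ref{gam}) is $\gamma_*=\lambda/4\mu$. It decreases from $\infty$ to $0$ as $\mu$ goes from $0$ to $1/16$. It equals $2$, $1$ and $\frac12$ at $\sigma=\frac45$, $\frac12(5-\sqrt{13})$ and $\frac35$, so that
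\begin{equation}
\gamma_*\Big(\frac3{100}\Big)=2,\qquad\gamma_*\Big(\frac{5\sqrt{13}-17}{24}\Big)=1,\qquad\gamma_*\Big(\frac4{75}\Big)=\frac12. \label{thr}
\end{equation}

\section{The Perturbed Field Equations}

\subsection{Incoming waves}

Fix $y_1\in(y_-,y_+)$, and let $\mathcal C$ be the ingoing light cone of the sphere $u=u_0$, $y=y_1$. We consider smooth solutions of the linearized Einstein--null dust equations that vanish inside $\mathcal C$. Every dust ray with $u_0\le u<0$ starts inside $\mathcal C$, so the dust is unperturbed until it meets the wave.

Such a perturbation can be put in Bondi--Sachs gauge by a gauge vector that also vanishes inside $\mathcal C$. Its $u$ and angular components are found by integrating outward in $r$, and its $r$ component algebraically.

Let $Y$ be a real spherical harmonic, $L=\ell(\ell+1)$ and $n=\frac12(L-2)$. Put $Y_A=D_AY$ for even parity and $Y_A=\epsilon_A{}^BD_BY$ for odd parity. Let $Y_{AB}$ be the symmetric trace-free part of $D_AY_B$. In both cases $D^BY_{AB}=-nY_A$.

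In this gauge $du$ is null. The first variation of a null dust stress tensor therefore has only $uu$ and $uA$ components, and it drops out of the main Bondi--Sachs equations, which are (28)--(30) and (32) of \cite{MW}. The first of these shows that $g_{ur}$ is unperturbed. Hence
\[
ds^2=-\Big(f+\frac{wY}r\Big)du^2-2\,du\,dr+r^2(\Omega_{AB}+JY_{AB})(dx^A-UY^Adu)(dx^B-UY^Bdu).
\]
The other three linearize as they do for constant mass \cite{B}:
\begin{gather}
(r^4U_r)_r=nr^2J_r,\qquad 2w_r=L\big[nJ-r^{-2}(r^4U)_r\big], \label{hyp}\\
\mathcal B:=r(rJ_u)_r-\tfrac12(r^2fJ_r)_r+(r^2U)_r=0. \label{evo}
\end{gather}
For odd parity the equation for $w$ is replaced by $w=0$.

These equations are also sufficient. The tensor $-2\dot m r^{-2}du^2$ is conserved in every Bondi--Sachs metric. Let $\mathcal G_{ab}$ be its difference from the Einstein tensor. Given the main equations, the Bianchi identities show that the angular trace of $\mathcal G$ vanishes, then that $r^2\mathcal G_{uA}$ is independent of $r$, and, once this vanishes, that $r^2\mathcal G_{uu}$ is too \cite[section 3]{MW}. Both vanish inside $\mathcal C$, so $\mathcal G_{ab}=0$.

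For $\ell\le1$ there is no $J$, and (\ref{hyp}) makes the perturbation zero. For $\ell\ge2$ the free datum is $J(u_0,\cdot)$. We call the solution an \emph{incoming wave} if this datum is smooth and has compact support outside $\mathcal C$.

\subsection{The master equation}

Put $Q=r^3U_r$. The first of (\ref{hyp}) reads $nr^2J_r=(rQ)_r$, and substitution gives
\[
2n(r\mathcal B_r-\mathcal B)=\partial_r\Big[2r^2Q_{ur}-r^2(fQ_r)_r+\Big(L-\frac{6m}r\Big)Q\Big].
\]
Since all fields vanish inside $\mathcal C$, equation (\ref{evo}) is equivalent, in both parities, to
\begin{equation}
2Q_{ur}-(fQ_r)_r+\Big(\frac L{r^2}-\frac{6m}{r^3}\Big)Q=0. \label{RW}
\end{equation}
For odd parity this is the known equation \cite{N,RPC}. For constant mass it is known that even parity can also be described by the Regge--Wheeler equation \cite{COS,MP}.

In the variables $(\tau,y)$, equation (\ref{RW}) becomes
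\begin{equation}
2Q_{\tau y}+(VQ_y)_y-(L-3y)Q=0. \label{main}
\end{equation}
This is a transport equation for $Q_y$ on $[0,y_+]$, with the bounded integral term $Q=-\int_y^{y_+}Q_y$. The initial value of $Q$ is smooth, and is proportional to $y$ near $y=0$. So there is a unique solution, it is smooth up to $y=0$, and $|Q|+|Q_y|\le Ce^{C\tau}$.

\section{The perturbed curvature and the news.}

The metric is recovered from
\begin{equation}
J=\frac1{2nm}\Big(yQ+2\int_y^{y_+}Q\,dy\Big),\qquad rU=\frac1{2my}\int_y^{y_+}yQ\,dy, \label{rec}
\end{equation}
together with (\ref{hyp}). With $l=\partial_r$, the radial part of the gauge invariant Weyl scalar $\Psi_0$ is a constant times $r^{-2}(r^2J_r)_r=y^2Q_{yy}/nr^3$. The background has $|\Psi_2|=m/r^3$. Up to a constant and an angular factor, $\Psi_0/\Psi_2$ is therefore
\[
\psi=y^2Q_{yy}/m .
\]

At large $r$ we have $J=J_0(u)+J_1(u)/r+\dots$, with $J_1=-Q|_{y=0}/n$. To reach an inertial frame at infinity we must remove $J_0$. The limit of $U$, which is $-\dot J_0/2$ by (\ref{evo}), then disappears as well. For odd parity this is done by $\xi^A=-\frac12J_0Y^A$, which leaves $J_1$ unchanged. For even parity it is done by
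\[
\xi^u=\alpha Y,\qquad\xi^A=-\Big(\frac{J_0}2+\frac\alpha r\Big)Y^A,\qquad\xi^r=-\frac r2D_A\xi^A,\qquad\dot\alpha=\frac L4J_0 ,
\]
which preserves $g_{ur}=-1$ and changes $J_1$ by $-2\alpha$. The Bondi news tensor is thus $\frac12NY_{AB}$, where $N=\dot J_1$ for odd parity and $N=\dot J_1-\frac12LJ_0$ for even parity.

Let $I_k=\int Qr^{-k}dr$, so that $J_0=2I_2/n$. Integrating (\ref{RW}) against $1$ and against $1/r$ gives $2n\dot J_1=LI_2-6mI_3$ and $\dot I_2=-nI_3$. Hence
\begin{equation}
\dot J_1=\frac{3m}{2n}\dot J_0+\frac L4J_0,\qquad N=\frac{3m}{2n}\dot J_0\pm\frac L4J_0, \label{news}
\end{equation}
with the upper sign for odd parity. The limit of $r\Psi_4$ at null infinity is proportional to $\dot N$. To leading order, the energy radiated in gravitational waves is proportional to $\int N^2du$.

\section{Separation of Variables}

\subsection{Phase I: The radial equation}

Setting $Q=e^{s\tau}X(y)$ in (\ref{main}) gives
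\begin{equation}
(VX')'+2sX'-(L-3y)X=0. \label{ode}
\end{equation}
This equation has four regular singular points (compare \cite{C26}). At $y=0$, $y_-$ and $y_+$ one exponent is $0$, and the other is $s/2\mu$, $-s/\kappa_-$ and $s/\kappa_+$ respectively. At infinity the leading powers are $y$ and $y^{-3}$.

Let $X_-$ be the solution analytic at $y_-$ with $X_-(y_-)=1$, and let $X_+=(y_+-y)^{s/\kappa_+}(1+\dots)$ be the Frobenius solution at $y_+$. Both are holomorphic in $s\in\mathbb C\setminus(-\infty,0]$. We call $s$ a \emph{mode} if $X_-$ and $X_+$ are proportional.

Define $y_*$ by $dy_*=dy/V$ and $y_*(y_0)=0$, and put $X=e^{-sy_*}R$. Then
\begin{equation}
-\frac{d^2R}{dy_*^2}+V(L-3y)R=-s^2R, \label{sch}
\end{equation}
and a mode has $R\sim e^{-s|y_*|}$ at both ends. This is the usual quasinormal condition. The potential is positive, so no $s>0$ is a mode. The modes are therefore isolated.

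\subsection{Phase II: A time adapted to the photon sphere}

Put
\[
\varepsilon=\sqrt{V_0/\sigma^3},\qquad x=\frac{y-y_0}{\sigma\varepsilon},\qquad Z=1+\varepsilon x,\qquad H=x\sqrt Z,\qquad h=H_x=\frac{3Z-1}{2\sqrt Z}.
\]
Then $V=V_0(1-H^2)$, and $H=\pm1$ at the points $x_\pm$ corresponding to $y_\pm$. We have
\[
27\varepsilon^2=2+3\sigma^{-1}-\sigma^{-3}<4,\qquad Z(1-Z)^2=\varepsilon^2H^2 .
\]
So on $[x_-,x_+]$ we have $\frac13<Z<\frac43$, and $h$ is positive and increasing. Its end values are $h_\pm=\kappa_\pm/\lambda$, with $h_-<1<h_+$.

Define a new time by
\[
t=\lambda\big(\tau+k(y)\big),\qquad k'=-\frac1{V_0(1-H)},
\]
and write $Q=\phi(t,x)$. Equation (\ref{main}) becomes
\begin{equation}
\phi_{tt}+2H\phi_{tx}+h\phi_t-\big((1-H^2)\phi_x\big)_x+\sigma^{-1}(L-3y)\phi=0. \label{hy}
\end{equation}
This wave equation has smooth coefficients across $x_\pm$. Along $\mathcal C$ we have $dt/dy=\lambda/[V_0(1+H)]$, so $\mathcal C$ crosses $x_+$ at finite $t$. For large $t$ an incoming wave is therefore smooth on a closed interval $\mathcal I=[x_2,x_+]$. We take $x_2$ slightly below $x_-$, so that $h>0$ on $\mathcal I$ and $H(x_2)<-1$.

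Introduce the smooth function $g=(1-h)/2H$ and the operators
\[
\nabla_j=\partial_x-(2j+1)g,\qquad\D_j=\partial_t+H\partial_x+(j+\tfrac12)h=\partial_t+j+\tfrac12+H\nabla_j .
\]
The second form of $\D_j$ shows that $\nabla_j\D_j=\D_{j+1}\nabla_j$. Equation (\ref{hy}) reads
\begin{equation}
\D_0^2\phi-\phi_{xx}+W\phi=0,\qquad W=\frac{L-3y}\sigma-\frac{Hh_x}2-\frac{h^2}4. \label{D}
\end{equation}
The function $H$ is the analogue of the one in the Dolan--Ottewill ansatz \cite{DO}. Differentiating along the slices of constant $t$ adapts the commutation of Holzegel and Kauffman \cite{HK} and Mavrogiannis \cite{Ma}. The gain from repeated differentiation at a horizon is the enhanced red-shift effect \cite{DR,Wa}.

\section{Solutions}

\subsection{Existence of modes}

We first show that for fixed $\mu$ and all large $\ell$ there is a mode
\begin{equation}
s_\ell=i\sqrt{LV_0}-\tfrac12\lambda+o(1)\qquad(\ell\to\infty). \label{mode}
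\end{equation}
This is a barrier-top resonance \cite{BCD,Sj,SZ}. We include the proof by complex scaling.

The function $y(y_*)$ is real analytic, and near $\pm\infty$ it is an analytic function of $e^{\mp2\kappa_\pm y_*}$. It therefore extends to the lines $y_*=e^{-i\vartheta}\eta$, $\eta\in\mathbb R$, for small $\vartheta$. On such a line put $\mathcal U(\eta)=e^{-2i\vartheta}(V-V_0)$. This function and its first two $\vartheta$-derivatives are $O(\min(\eta^2,1))$. At $\vartheta=0$,
\[
\partial_\vartheta\im\mathcal U=2(V_0-V)-\eta\,\frac{dV}{dy_*}\ge c\min(\eta^2,1).
\]
So we can fix a small $\vartheta>0$ for which $\im\mathcal U\ge c'\min(\eta^2,1)$.

With $\eta=L^{-1/4}\zeta$, equation (\ref{sch}) becomes
\[
\mathcal T_LR=-e^{-2i\vartheta}\,\frac{s^2+LV_0}{\sqrt L}\,R,\qquad\mathcal T_L=-\partial_\zeta^2+\sqrt L\,\mathcal U(L^{-1/4}\zeta)+O(L^{-1/2}).
\]
The potential converges locally uniformly to that of $\mathcal T=-\partial_\zeta^2+\omega^2\zeta^2$, where $\omega=ie^{-2i\vartheta}\lambda\sqrt{V_0}$. Since $\re\omega>0$, the operator $\mathcal T$ has the eigenvalue $\omega$, with eigenfunction $e^{-\omega\zeta^2/2}$.

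For large $L$, the real part of $\langle(\mathcal T_L+i)R,R\rangle$ plus a fixed multiple of its imaginary part is at least
\[
\int|R'|^2+\big(1+\min(\zeta^2,\sqrt L)\big)|R|^2 .
\]
Hence $\mathcal T_L+i$ is invertible on $L^2(\mathbb R)$. In the same way $\mathcal T+i$ has a compact inverse. If $F_L\to F$ weakly, this bound and Rellich's theorem make $(\mathcal T_L+i)^{-1}F_L$ precompact, and every limit point equals $(\mathcal T+i)^{-1}F$. It follows that $(\mathcal T_L+i)^{-1}\to(\mathcal T+i)^{-1}$ in norm. So $\mathcal T_L$ has an eigenvalue $\omega+o(1)$, and solving for $s$ gives (\ref{mode}). For this $s$ we have $\re(se^{-i\vartheta})>0$. The solutions that decay at the two ends of the line are then exactly the continuations of $e^{sy_*}X_\pm$, so $s_\ell$ is a mode.

Next fix any $\ell\ge2$ and let $\mu\to1/16$, so that $\sigma\to\frac12$ and $\varepsilon,\lambda\to0$. This is the nearly extremal limit discussed in \cite{C26}. A mode corresponds to a solution $e^{St}\chi(x)$ of (\ref{hy}), with $S=s/\lambda$ and $\chi$ analytic at both $x_\pm$. The limiting equation is
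\[
\big((1-x^2)\chi'\big)'-2Sx\chi'-(S^2+S+2L-3)\chi=0 .
\]
It has the solution $\chi=1$ when $S^2+S+2L-3=0$. The Wronskians of the two local analytic solutions converge locally uniformly in $S$. Their limit is nonzero for $S>0$, again because the potential is positive. Hurwitz's theorem gives a mode
\begin{equation}
s_\ell=\lambda\Big(-\tfrac12+i\sqrt{2L-\tfrac{13}4}+o(1)\Big)\qquad(\mu\to\tfrac1{16}). \label{mode2}
\end{equation}

\subsection{The modes reach null infinity}

For $\im s>0$, expand $X_-$ at $y=0$ in the two Frobenius solutions:
\[
X_-=A(s)(1+\dots)+B(s)\,y^{s/2\mu}(1+\dots).
\]
The coefficient $A$ is holomorphic. We claim that
\begin{equation}
A(s)\ne0\quad\text{at every mode with }\im s>0. \label{A}
\end{equation}
Suppose not. Then $y^{-s/2\mu}(y_+-y)^{-s/\kappa_+}X_-$ is analytic along $[0,y_+]$, which contains all the finite singular points, so it is entire. Infinity is a regular singular point, so this function is a polynomial, of degree $j$ say. By (\ref{kap}), $X_-$ then behaves like $y^{j+s/\kappa_-}$ at infinity. This power must be $1$ or $-3$, which is impossible for non-real $s$.

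\subsection{Decay of large multipoles}

We now show that for each $a<\frac12$ and all sufficiently large $\ell$,
\begin{equation}
\phi\text{ and all its derivatives are }O(e^{-at}),\text{ uniformly on }\mathcal I. \label{dec}
\end{equation}

Put $\Lambda=L/\sigma$, $\phi_0=\phi$, $\phi_{j+1}=\nabla_j\phi_j$ and $\pi_j=\D_j\phi_j$. Then $\pi_{j+1}=\nabla_j\pi_j$. Induction from (\ref{D}) gives
\[
\D_j\pi_j-\partial_x^2\phi_j+\Lambda\phi_j=\sum_{i\le j}b_{ji}\phi_i,
\]
with smooth coefficients $b_{ji}(x)$ independent of $\ell$. Fix an integer $p$ with $ph\ge1$ on $\mathcal I$, and set
\[
E_j^2=\int_{\mathcal I}\pi_j^2+\Lambda\phi_j^2\quad(j<p),\qquad E_p^2=\int_{\mathcal I}\pi_p^2+(\partial_x\phi_p)^2+\Lambda\phi_p^2 .
\]

For $j<p$, the second form of $\D_j$ gives a damped oscillator at each point:
\begin{align*}
(\partial_t+j+\tfrac12)\phi_j&=\pi_j-H\phi_{j+1},\\
(\partial_t+j+\tfrac12)\pi_j&=-\Lambda\phi_j-H\pi_{j+1}+\partial_x^2\phi_j+\textstyle\sum_i b_{ji}\phi_i .
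\end{align*}
Here $\partial_x^2\phi_j$ is a combination of the $\phi_i$ with $i\le p$ and, when $j=p-1$, of $\partial_x\phi_p$. Hence
\begin{equation}
\frac{dE_j}{dt}\le-(j+\tfrac12)E_j+CE_{j+1}+C\sum_{i\le p}\|\phi_i\|_{L^2}. \label{low}
\end{equation}

For $j=p$ we use $\D_{p+1}\partial_x\phi_p=\partial_x\pi_p-(p+\frac12)h_x\phi_p$ and the identity
\begin{equation}
\chi\D_j\chi=\tfrac12\partial_t\chi^2+\tfrac12\partial_x(H\chi^2)+jh\chi^2. \label{id}
\end{equation}
The boundary term in $\frac12dE_p^2/dt$ is
\[
\Big[\pi_p\partial_x\phi_p-\tfrac12H\big(\pi_p^2+(\partial_x\phi_p)^2+\Lambda\phi_p^2\big)\Big]_{x_2}^{x_+}\le0 .
\]
Therefore
\begin{equation}
\frac{dE_p}{dt}\le-E_p+C\sum_{i\le p}\|\phi_i\|_{L^2}. \label{top}
\end{equation}
The constants do not depend on $\ell$, and $\|\phi_i\|\le\Lambda^{-1/2}E_i$. So the sum $\mathcal E=\sum_j(2C)^jE_j$ obeys
\[
\frac{d\mathcal E}{dt}\le-\Big(\frac12-\frac{C'}\ell\Big)\mathcal E .
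\]
This gives $\|\phi\|_{L^2}=O(e^{-at})$ for large $\ell$.

For any $\ell$, such an $L^2$ bound on all smooth solutions implies (\ref{dec}). Indeed, by interpolation the last term in (\ref{top}) is at most $\frac12E_p+C''\|\phi\|_{L^2}$. Thus $E_p=O(e^{-at})$ for every large $p$, and the same applies to the solutions $\partial_t^i\phi$.

\subsection{Decay of all multipoles for $\mu\le1/64$}

We show that in this range (\ref{dec}) holds for every $\ell\ge2$, with some $a>2\mu/\lambda$. We differentiate only once and keep track of the constants.

\paragraph{The energy identity.}
Put $\pi=\pi_0$, $\theta=\phi_1$, $\Pi=\pi_1$ and
\[
\Gamma=(\partial_x+g)\theta,\qquad\Sigma=\Gamma-H\Pi,\qquad M=W-g_x-g^2,\qquad\tilde M=M+2Hh_x .
\]
From (\ref{D}) and the relation $(\partial_x+g)\D_1=\D_2(\partial_x+g)+2h_x$ we obtain
\begin{gather*}
(\partial_t+\tfrac12)\phi=\pi-H\theta,\qquad(\partial_t+\tfrac12)\pi=\Sigma-M\phi,\qquad\D_1\theta=\Pi,\\
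\D_1\Pi=(\partial_x-g)\Gamma-M\theta-M_x\phi,\qquad\D_2\Gamma=(\partial_x+g)\Pi-2h_x\theta .
\end{gather*}
For now let $a=2\mu/\lambda$. Put $d=\frac12-a$, $v=1-H^2$ and $\nu=12d\tilde M/(5hM)$, and let $\rho>0$ solve $\rho_x=-5H\rho/(2h)$. We shall see that $d$, $M$ and $\tilde M$ are positive. Define
\[
E=\frac12\int_{\mathcal I}\rho\big[\Pi^2+\Gamma^2+\tilde M\theta^2+\nu(\pi^2+M\phi^2)\big].
\]
By (\ref{id}), with boundary terms of the same sign as before, $dE/dt+2aE\le-\int\rho\mathcal F$, where
\begin{align*}
\mathcal F={}&(h-a)\Pi^2+\Big(2h-a-\frac{5v}{4h}\Big)\Gamma^2+\frac5{4h}\Sigma^2+2h_x\theta\Sigma+M_x\phi\Pi\\
&+\Big[\Big(h-a+\frac{5H^2}{4h}\Big)\tilde M-\frac{H\tilde M_x}2\Big]\theta^2+\nu\big[d(\pi^2+M\phi^2)-\pi\Sigma+MH\theta\phi\big].
\end{align*}
It suffices to prove that $\mathcal F$ is positive definite on $[x_-,x_+]$. By continuity we may then enlarge both $a$ and the interval slightly.

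Complete the squares in $\pi$ and $\phi$, use
\[
(M_x\Pi+\nu MH\theta)^2\le2M_x^2\Pi^2+2\nu^2M^2H^2\theta^2,
\]
and then complete the square in $\theta$. Write
\[
q=\frac ah,\qquad K=\frac{M_x^2}{4d^2\tilde M},\qquad T=\Big(h-a+\frac{H^2}{20h}\Big)\tilde M-\frac{H\tilde M_x}2 .
\]
Provided $T>0$, what remains after the three squares is $h$ times
\begin{equation}
\Big(1-q-\frac{5K}6\Big)\Pi^2+\Big(2-q-\frac{5v}{4h^2}\Big)\Gamma^2+\Big(\frac54-\frac{3\tilde M}{5M}-\frac{hh_x^2}T\Big)\frac{\Sigma^2}{h^2}. \label{red}
\end{equation}

\paragraph{Bounds on the coefficients.}
For $\mu\le1/64$, monotonicity in $\mu$ gives
\[
\lambda\ge0.3112,\quad a\le6.43\mu\le0.1005,\quad0.146\le\varepsilon^2\le\frac4{27},\quad\frac a{h_-}=\frac{1+\Delta}{2\Delta}\le1.078 .
\]
With $z=\sqrt Z$ one computes
\[
h_x=\frac{\varepsilon(3Z+1)}{4z^3},\qquad2Hh_x=\frac{3Z-2-Z^{-1}}2,\qquad g=-\frac{\varepsilon(3z+1)}{4Z(z+1)},
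\]
\[
M=\frac{L-1}\sigma+\frac{21}8-\frac{63Z}{16}+\frac1{16Z}-\frac{\varepsilon^2P}{16Z^2},\qquad P=\frac{21z^2+18z+5}{(z+1)^2}.
\]
On $\frac13\le Z\le\frac43$ we have $9\le P\le12$ and $0\le ZP_Z=4z(3z+1)/(z+1)^3\le2.1$. Also $(L-1)/\sigma\ge5+30\mu$. It follows that
\begin{gather*}
63+Z^{-2}-3.6Z^{-3}\le-16M_x/\varepsilon\le63+Z^{-2}-2.3Z^{-3},\\
\tilde M\ge30\mu+\frac{53}8-\frac{39Z}{16}-\frac7{16Z}-\frac1{9Z^2},\qquad\tilde M_x=M_x+\frac\varepsilon2(3+Z^{-2}).
\end{gather*}
The two bounds in the first line increase with $Z$, and the bound for $\tilde M$ is concave. Evaluation at endpoints therefore gives the first five rows of this table.
\[
\begin{array}{c|ccc}
 &\frac13\le Z\le0.52&0.52\le Z\le1&1\le Z\le\frac43\\ \hline
h&\le0.389&\ge0.388&\ge1\\
h_x^2\le&1&0.44&0.15\\
16|M_x|/\varepsilon\le&50.4&63&63\\
\tilde M-30\mu\ge&3.5&3.63&2.98\\
\tilde M/M\le&1&1&1.27\\
K\le&0.59&0.88&1.05\\
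T/h\ge&3.5&1.6&2.6
\end{array}
\]
For the row $K$, note that $(1-12.86\mu)^2(b+30\mu)$ decreases with $\mu$ when $b\ge2.98$, so the worst case is $\mu=1/64$. For the row $T$ we use the following facts.
\begin{itemize}
\item In the first column $H<0<\tilde M_x$ and $H^2\ge0.8$, so $H^2/(20h)>a$.
\item In the second, $-1\le H\le0$, $\tilde M_x\ge-0.75$ and $q\le0.26$.
\item In the third, $\tilde M_x<0\le H$ and $q\le0.1005$.
\end{itemize}

\paragraph{Positivity.}
By the table, the last bracket in (\ref{red}) exceeds $\frac13$. Next,
\[
-\frac H{h_x}=\frac{4Z^2(1-Z)}{\varepsilon^2(3Z+1)}\le1.42,
\]
the maximum being at $Z=1/\sqrt3$. Integrating $v_x=-2Hh$ from $x_-$ gives
\[
v\le1.42(h^2-h_-^2)\le1.42h^2(1-0.86q^2).
\]
The second bracket in (\ref{red}) is thus at least $\beta=0.225-q+1.52q^2$, which is always positive.

By the table, the first bracket is positive unless $Z\le0.52$ and $0.5\le q\le1.078$. In that case it is at least $0.5-q$, and $\beta\le0.8q^2$. Minimizing over $\Gamma$ gives
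\[
\beta\Gamma^2+\frac{(\Gamma-H\Pi)^2}{3h^2}\ge\frac{\beta(1-v)}{1+3h^2\beta}\,\Pi^2\ge(\beta-\beta v-3h^2\beta^2)\,\Pi^2 .
\]
The total coefficient of $\Pi^2$ is then at least
\[
(0.725-2q+1.52q^2)-(1.14+1.92q^2)a^2\ge0.067-0.035>0 .
\]
So $\mathcal F$ is positive definite, as required.

\section{The asymptotic solutions and their physical content.}

\subsection{Upper bounds}

Suppose that (\ref{dec}) holds with $0<a<\frac12$, and let $0<\gamma<a\lambda/2\mu$. We show that, as $u\to0$,
\begin{gather}
J,\ rU,\ w/r,\ \psi=O(|u|^{\gamma-1})\quad\text{uniformly on compact subsets of }0<y<y_+, \label{near}\\
N=(\text{a polynomial in }u)+O(|u|^{\gamma-1}), \label{far}
\end{gather}
and that (\ref{far}) may be differentiated.

Near $y_+$ we have $\lambda k=h_+^{-1}\ln(y_+-y)+O(1)$. So on $\mathcal I$
\[
|Q|\le Ce^{-a\lambda\tau}(y_+-y)^{-a/h_+},
\]
and the singular factor is integrable. On compact subsets that exclude $y_+$, all derivatives of $Q$ are $O(e^{-a\lambda\tau})$. This extends to compact subsets of $0<y<y_-$. There $y$ is a time function, the domain of dependence of a point meets $x=x_2$ within a bounded range of $\tau$, and the coefficients of (\ref{main}) do not depend on $\tau$. Now (\ref{rec}) and (\ref{hyp}) give (\ref{near}).

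To reach $y=0$, multiply $Q$ by a smooth function of $\tau$ that is $0$ near $\tau=0$ and $1$ for large $\tau$. The Laplace transform $X(s,y)$ of the product solves (\ref{ode}) with a right side $G(s,y)$ that is entire in $s$ and rapidly decreasing in vertical strips. Let $\Xi=\sum\Xi_jy^j$, with $\Xi_0=1$, solve (\ref{ode}) with $s$ replaced by $-s$. Then
\[
2(j+1)\big(s+2\mu(j+1)\big)\Xi_{j+1}=\big(j(j+1)-L\big)\Xi_j-(j^2-4)\Xi_{j-1}.
\]
The only poles are simple ones at $s=-2\mu,-4\mu,\dots$. In a vertical strip, away from these poles, $|\Xi_j|\le C^j$. For small $y_3>0$ and large $\re s$, Green's identity gives
\[
2sX(s,0)=\big[V(X'\Xi-X\Xi')+2sX\Xi\big]_{y=y_3}-\int_0^{y_3}G\,\Xi\,dy .
\]
So $X(s,0)$ continues to $\re s>-a\lambda$. It decreases rapidly in closed vertical strips there, and has at most simple poles at $s=0,-2\mu,\dots$. Shifting the inversion contour shows that $J_1$ is a polynomial in $u$ plus a remainder all of whose $\tau$-derivatives are $O(|u|^\gamma)$. This proves (\ref{far}) for odd parity.

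The first of (\ref{news}) is an Euler equation for $J_0$. Its homogeneous solution is $|u|^{nL/6\mu}$, and $nL/6\mu\ge2/\mu>\gamma$. Hence $J_0$ has an expansion of the same form as $\dot J_1$, which proves (\ref{far}) for even parity.

\subsection{Lower bounds}

Let $s_\ell$ be a mode with $\im s_\ell>0$, and suppose that $\re s_\ell>-2\mu\gamma$. We construct an incoming wave that violates (\ref{near}) and (\ref{far}).

Take $Q(0,\cdot)=F\in C_c^\infty(y_-,y_1)$ with $\int F\,dy=0$. By (\ref{rec}), $J(u_0,\cdot)$ has compact support. For $\im s>0$ and large $\re s$, the Laplace transform $\hat Q$ solves (\ref{ode}) with right side $2F'$. It is continuous at $y_-$. It tends to zero at $y_+$, because $Q$ vanishes inside $\mathcal C$. These conditions select $X_-$ and $X_+$, so
\[
\hat Q=c(s)X_-+X_{\rm p},\qquad c(s)=\frac{2\int e^{2sy_*}X_+F'\,dy}{Ve^{2sy_*}(X_-X_+'-X_-'X_+)} .
\]
Here $X_{\rm p}$ is the particular solution that vanishes below the support of $F$, and it is entire in $s$.

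The denominator is independent of $y$ and has an isolated zero at $s_\ell$. If the numerator vanished there for every admissible real $F$, then $e^{2s_\ell y_*}X_+$ would be linear in $y$. But it behaves like $(y-y_-)^{s_\ell/\kappa_-}$ at $y_-$. So we can choose $F$ such that $c$ has a pole at $s_\ell$.

Suppose that $\psi=O(|u|^{\gamma-1})$ on some open interval of $y$. Then $\hat Q_{yy}$ is holomorphic for $\re s>-2\mu\gamma$, which forces $X_-''(s_\ell,\cdot)=0$ on that interval. This is impossible, since $X_-$ is analytic on $(0,y_+)$ and is proportional to $X_+$.

At null infinity $\hat Q(s,0)=c(s)A(s)$, which has a pole at $s_\ell$ by (\ref{A}). Since $d/du=(2m)^{-1}d/d\tau$, the transform of $\dot J_1$ has a pole at $s_\ell+2\mu$. By (\ref{news}), the transforms of $\dot J_1$ and $N$ are, up to additive constants,
\[
\Big(\frac{3s}{4n}+\frac L4\Big)\hat J_0\qquad\text{and}\qquad\Big(\frac{3s}{4n}\pm\frac L4\Big)\hat J_0 .
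\]
These factors do not vanish off the real axis. So in both parities $\hat N$ has a non-real pole at $s_\ell+2\mu$. This excludes (\ref{far}), which allows only real poles in $\re s>-2\mu(\gamma-1)$. If $\re s_\ell>-\mu$ it also excludes $\int N^2du<\infty$, because by the Cauchy--Schwarz inequality that would make $\hat N$ holomorphic for $\re s>\mu$.

\subsection{The result}

Each of the bounds just excluded defines a linear subspace of the data, which we have shown to be proper. We say that such a bound \emph{fails generically}. By (\ref{mode}), $-\re s_\ell/2\mu\to\gamma_*$ as $\ell\to\infty$. By (\ref{mode2}), $\re s_\ell\to0$ as $\mu\to1/16$. Together with sections 6.3 and 6.4, this proves the following.

\begin{theorem}
Let $m=-\mu u$ for $u_0\le u<0$, with $0<\mu<1/16$, and let $\gamma_*$ be given by (\ref{gam}). Consider incoming waves of multipole order $\ell\ge2$ and of either parity.
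\begin{enumerate}
\item[(a)] If $0<\gamma<\gamma_*$, then for all sufficiently large $\ell$ every wave satisfies (\ref{near}) and (\ref{far}), and (\ref{far}) may be differentiated.
\item[(b)] If $\gamma>\gamma_*$, then for all sufficiently large $\ell$ the expansion (\ref{far}) fails generically. So does the bound $\psi=O(|u|^{\gamma-1})$ on any given open interval of $y$. If $\gamma_*<\frac12$, so does $\int N^2du<\infty$.
\item[(c)] If $\mu\le1/64$, there is a $\gamma>1$ such that every wave, for every $\ell\ge2$, satisfies (\ref{near}) and (\ref{far}).
\item[(d)] For each fixed $\ell\ge2$ and all $\mu$ sufficiently close to $1/16$, a generic wave has unbounded $\psi$ and $\int N^2du=\infty$.
\end{enumerate}
\end{theorem}

One exponent serves for all $\ell$ in (c), because (a) covers all but finitely many of them. By (\ref{thr}), parts (a) and (b) give three thresholds.
\begin{center}
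\begin{tabular}{l|c}
Quantity, as $u\to0$&Threshold luminosity\\ \hline
Radiative curvature $\lim_{r\to\infty}r\Psi_4$&$3/100$\\
News $N$, and $\Psi_0/\Psi_2$ at fixed $r/m$&$(5\sqrt{13}-17)/24$\\
Radiated energy&$4/75$
\end{tabular}
\end{center}
Below its threshold, each quantity stays bounded for every wave of sufficiently large $\ell$. Between its threshold and $1/16$, it is unbounded for a generic wave of each sufficiently large $\ell$.

\section{Conclusion}

The instability comes from a competition between two rates. A wave held near the photon sphere leaks away like $e^{-\lambda\tau/2}$, while the sphere shrinks like $e^{-2\mu\tau}$. The strain is the ratio of the two, and it grows when $4\mu>\lambda$.

The attenuation proposed in \cite{MM} is therefore not a general property of radiating spacetimes. Equation (\ref{ode}) has a solution regular at null infinity for every non-real $s$, so fall-off alone does not determine the time dependence. Part (c) of the theorem shows that the waves do die out relative to the background at luminosities up to $c^5/64G$.

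The different conclusion of \cite{CSB,C26} comes from their measure of size. They include the conformal factor $(2m)^2$ in the metric perturbation. The background metric carries the same factor, and dividing it out moves the growth from accretion to radiation. The divergence of the news does not depend on any such convention. Read in the present normalization, their numerical frequencies suggest that the quadrupole becomes unstable at $\mu\approx0.0420$, just below the threshold for large $\ell$. We have not proved this. For each $\mu$ between $1/64$ and $(5\sqrt{13}-17)/24$, our theorem leaves finitely many multipoles undecided.

The decay estimates are not uniform as $y\to y_+$, where the transmitted wave focuses on the central singularity. We have also not treated $\mu\ge1/16$, or mass functions that are only asymptotically linear. Finally, all the results are linear. An infinite radiated energy means that back-reaction must alter the last stage of the evaporation, however weak the incoming wave is, and the nonlinear outcome remains open.

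\begin{thebibliography}{99}
\bibitem{RW} T. Regge and J. A. Wheeler, Phys. Rev. 108 (1957) 1063.
\bibitem{T} S. A. Teukolsky, Astrophys. J. 185 (1973) 635.
\bibitem{MM} M. R. Mbonye and R. L. Mallett, \emph{Gravitational perturbations of a radiating spacetime}, arXiv:gr-qc/0010006.
\bibitem{H} W. A. Hiscock, Phys. Rev. D 23 (1981) 2813.
\bibitem{NW} B. C. Nolan and T. J. Waters, Phys. Rev. D 71 (2005) 104030.
\bibitem{N} B. C. Nolan, Class. Quantum Grav. 24 (2007) 177.
\bibitem{WL} B. Waugh and K. Lake, Phys. Lett. A 116 (1986) 154.
\bibitem{O} M. O'Loughlin, Phys. Rev. D 91 (2015) 044020.
\bibitem{NO} S. Nafooshe and M. O'Loughlin, \emph{Wave equations on the linear mass Vaidya metric}, arXiv:1510.06560.
\bibitem{RPC} J. Redondo-Yuste, D. Pere\~niguez and V. Cardoso, Phys. Rev. D 109 (2024) 044048.
\bibitem{CSB} L. Capuano, L. Santoni and E. Barausse, \emph{Perturbations of the Vaidya metric in the frequency domain: Quasi-normal modes and tidal response}, arXiv:2407.06009.
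\bibitem{C26} L. Capuano, T. Lovo, G. Prieto-Varela, S. Sarkar, A. Kuntz, E. Barausse and D. Kothawala, \emph{When the ringing stops: Purely imaginary modes in the ringdown spectrum of dynamical black holes}, arXiv:2605.28951.
\bibitem{MW} T. M\"adler and J. Winicour, \emph{Bondi--Sachs formalism}, arXiv:1609.01731.
\bibitem{B} N. T. Bishop, Class. Quantum Grav. 22 (2005) 2393.
\bibitem{COS} E. Chaverra, N. Ortiz and O. Sarbach, arXiv:1209.3731.
\bibitem{MP} G. R. Mukkamala and D. Pere\~niguez, arXiv:2408.13557.
\bibitem{DO} S. R. Dolan and A. C. Ottewill, Class. Quantum Grav. 26 (2009) 225003.
\bibitem{HK} G. Holzegel and C. Kauffman, arXiv:2005.13644.
\bibitem{Ma} G. Mavrogiannis, arXiv:2111.09494.
\bibitem{DR} M. Dafermos and I. Rodnianski, \emph{Lectures on black holes and linear waves}, arXiv:0811.0354.
\bibitem{Wa} C. M. Warnick, Commun. Math. Phys. 333 (2015) 959.
\bibitem{BCD} P. Briet, J.-M. Combes and P. Duclos, Commun. Partial Differential Equations 12 (1987) 201.
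\bibitem{Sj} J. Sj\"ostrand, in Lecture Notes in Mathematics 1256, Springer (1987), p. 402.
\bibitem{SZ} A. S\'a Barreto and M. Zworski, Math. Res. Lett. 4 (1997) 103.
\end{thebibliography}

\end{document}
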